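# Values and moduli of continuity: a short proof of Gheysens's theorem on automorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gheysens proved that the automorphisms of a uniformly locally bounded space form a topological group, and that the automorphism group of a Polish locally Roelcke-precompact group $G$ is Polish. We give short proofs of both statements. The first is the continuity of evaluation, applied in a power of the space. For the second, we record an endomorphism by its values on a countable dense set $D$ and by its modulus of continuity. This embeds $\mathrm{End}(G)$ as a closed subset of $G^D\times c_0$.

## 1. The results

### Spaces

Let $X$ be a uniform space with a *bornology*: a family of subsets, called *bounded*, that contains the singletons and is closed under subsets and under unions of two intersecting members. For an entourage $E$, put
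$$E[B]=\{y:(x,y)\in E\text{ for some }x\in B\}.$$
The space is *uniformly locally bounded* if there is an entourage $E$ such that $E[B]$ is bounded for every bounded $B$. We need only the weaker condition

**(L)** for every bounded $B$ there is an entourage $E$ such that $E[B]$ is bounded.

Let $\mathrm{Mor}(X)$ be the monoid of maps $X\to X$ that send bounded sets to bounded sets and are uniformly continuous on each bounded set. It carries the topology of uniform convergence on bounded sets. Its group of units $\mathrm{ULB}(X)$ carries the topology of *biconvergence*, induced by $g\mapsto(g,g^{-1})\in\mathrm{Mor}(X)^2$.

**Theorem A** ([G, Theorem 2.2]). *If $X$ is uniformly locally bounded, or merely satisfies (L), then composition in $\mathrm{Mor}(X)$ is jointly continuous and $\mathrm{ULB}(X)$ is a topological group.*

### Groups

Let $G$ be a topological group. Its *Roelcke uniformity* has the basic entourages $\{(x,y):y\in UxU\}$, where $U$ is an identity neighbourhood. It induces the topology of $G$. A set $A$ is *precompact* if for every such $U$ there is a finite $F\subseteq G$ with $A\subseteq UFU$. The group is *locally Roelcke-precompact* if it has a precompact identity neighbourhood.

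An *exhaustion* is an increasing sequence of open sets $O_n$ that cover $G$ and satisfy $O_n^2\subseteq O_{n+1}$. A set is *bounded* if it lies in some term of every exhaustion. The group is *locally bounded* if it has a bounded identity neighbourhood.

Let $\mathrm{End}(G)$ be the monoid of continuous endomorphisms, with the topology of Roelcke-uniform convergence on bounded sets. Thus $\alpha_i\to\alpha$ means that, for every bounded $B$ and every identity neighbourhood $U$, eventually
$$\alpha_i(x)\in U\alpha(x)U\qquad\text{for all }x\in B.$$
The *lower topology* on the group $\mathrm{Aut}(G)$ of bicontinuous automorphisms is induced by $\alpha\mapsto(\alpha,\alpha^{-1})\in\mathrm{End}(G)^2$.

**Theorem B** ([G, Corollary 3.16]). *If $G$ is Polish and locally Roelcke-precompact, then $\mathrm{Aut}(G)$ is a Polish group in the lower topology.*

### Previous proofs

Theorems A and B are the two results stated in the abstract of [G]. Theorem A extends work of Arens [A] on homeomorphism groups. According to [G, Remark 2.5], Braconnier and Colmez [BC] announced a similar result under (L).

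The only proof of Theorem B in full generality that I know is Gheysens's. It treats three properties separately.

- **Completeness** comes from comparing two uniformities on the automorphism group and analysing their Cauchy nets [G, 2.17, 2.18, 3.12, 3.13].
- **Metrisability** uses Rosendal's theorem [R] that the bounded sets have a countable base [G, 2.10, 3.14].
- **Separability** comes from extending automorphisms to the Roelcke completion. It uses Zielinski's theorems [Z] that this completion is locally compact and that bounded sets are precompact, together with second countability of the homeomorphism group of the completion.

For non-Archimedean $G$, Nies and Schlicht [NS] construct a Polish topology on $\mathrm{Aut}(G)$ from a countable invariant basis of open subgroups. That method does not cover the general case.

### What is new

The new step is Proposition 3. A single closed embedding gives completeness, metrisability and separability together, and does so for the whole monoid $\mathrm{End}(G)$. We use no uniformity on $\mathrm{Aut}(G)$, no Roelcke completion and no homeomorphism group. Of the results in the list above, we need only that bounded sets are precompact, and we prove it. The other inputs are two textbook facts, also used in [G]; see [BK, §§1.1–1.2].

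- **(F1)** A metrisable group has a compatible left-invariant metric $d$ (Birkhoff–Kakutani).
- **(F2)** If the group is Polish, then for any such $d$ the compatible metric $\max\{d(x,y),d(x^{-1},y^{-1})\}$ is complete.

The original proof of Theorem A is already short, and the gain there is smaller. The same triangle inequality is at work, but the nested choices of entourages disappear.

Sections 2 and 3 contain the entire proof of both theorems. Section 4 gives two supplements.

## 2. Proof of Theorem A

We use the following familiar fact about nets of maps into a uniform space.

**Lemma 1.** *Suppose that $u_i\to u$, that $T$ is continuous at $u$, and that $T_i\to T$ uniformly on a neighbourhood of $u$. Then $T_i(u_i)\to T(u)$.*

*Proof.* Both $(T_i(u_i),T(u_i))$ and $(T(u_i),T(u))$ eventually lie in any given entourage. ∎

*Proof of Theorem A.* Let $(g_i,h_i)\to(g,h)$ in $\mathrm{Mor}(X)^2$, and let $B$ be bounded. Give $X^B$ the uniformity of uniform convergence. By (L), some set $C=E[h(B)]$ is bounded, and $C^B$ is a neighbourhood of $h|_B$ in $X^B$.

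On $C^B$, the map $u\mapsto g\circ u$ is continuous, because $g$ is uniformly continuous on $C$. It is also the uniform limit there of the maps $u\mapsto g_i\circ u$, because $g_i\to g$ uniformly on $C$. Lemma 1 gives $g_ih_i|_B\to gh|_B$ in $X^B$, as required.

Finally, $\mathrm{ULB}(X)$ is identified with $\{(g,h):gh=hg=\mathrm{id}\}$. In these coordinates, inversion is $(g,h)\mapsto(h,g)$ and the product is $(g,h)(g',h')=(gg',h'h)$. Both are continuous. ∎

Theorem A applies to every locally bounded group $G$ with its Roelcke uniformity. Indeed, products of bounded sets are bounded, since $O_n^2\subseteq O_{n+1}$, and this gives (L). A continuous endomorphism $\alpha$ preserves boundedness, since the preimage of an exhaustion is an exhaustion. It is uniformly continuous, since $\alpha(VxV)=\alpha(V)\alpha(x)\alpha(V)$.

Hence composition is continuous on $\mathrm{End}(G)\subseteq\mathrm{Mor}(G)$, and the lower topology is a group topology. The same argument works for the left, right and two-sided uniformities of $G$.

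## 3. Proof of Theorem B

Throughout this section, $G$ is Polish and locally Roelcke-precompact. The next lemma and its product argument are Zielinski's [Z]. The exhaustion at the end is standard in Rosendal's theory [R].

**Lemma 2.** *A subset of $G$ is bounded if and only if it is precompact.*

*Proof.* Let $A$ be precompact and let $(O_n)$ be an exhaustion. Choose $n$ with $1\in O_n$, a finite $F$ with $A\subseteq O_nFO_n$, and $m\ge n$ with $F\subseteq O_m$. Then $A\subseteq O_m^3\subseteq O_{m+2}$. So $A$ is bounded.

For the converse, fix a precompact open identity neighbourhood $P$. Subsets and finite unions of precompact sets are precompact. So are their translates, because
$$a(WFW)b=(aWa^{-1})(aFb)(b^{-1}Wb).$$
So is the product of two precompact sets $A,A'$. To see this, given $U$, choose an identity neighbourhood $W$ with $W^2\subseteq U\cap P$, and a finite $F$ with $A\cup A'\subseteq WFW$. The set $FW^2F$ is precompact, so it lies in $WF'W$ for some finite $F'$. Then
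$$AA'\subseteq W(FW^2F)W\subseteq UF'U.$$

Now take a dense sequence $(x_n)$ with $x_1=1$. The sets $(\{x_1,\dots,x_n\}P)^{2^n}$ are precompact and form an exhaustion. Every bounded set lies in one of them. ∎

By (F1), fix a compatible left-invariant metric $d$ on $G$, truncated so that it is bounded. Put
$$|x|=d(1,x),\qquad U_r=\{x:|x|\le r\}.$$
Then $|x^{-1}|=|x|$ and $|xy|\le|x|+|y|$. After multiplying $d$ by a constant, we may assume that $U_1$ is precompact, and hence bounded.

The *modulus of continuity* of $\alpha\in\mathrm{End}(G)$ is the sequence
$$\omega_\alpha(k)=\sup\{|\alpha(x)|:|x|\le 1/k\},\qquad k\ge1.$$
Since $\alpha$ is continuous, $\omega_\alpha$ belongs to $c_0$, the separable Banach space of null sequences with the supremum norm. Fix a countable dense set $D\subseteq G$.

**Proposition 3.** *The map*
$$\Phi:\mathrm{End}(G)\to G^D\times c_0,\qquad \Phi(\alpha)=(\alpha|_D,\ \omega_\alpha),$$
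*is a homeomorphism onto a closed subset. In particular, $\mathrm{End}(G)$ is Polish.*

*Proof.* **Step 1: $\Phi$ is injective and continuous.** It is injective because $D$ is dense. Its first coordinate is continuous because points are bounded. If $\beta(x)\in U_\varepsilon\alpha(x)U_\varepsilon$ for all $x$ in the bounded set $U_1$, then $|\beta(x)|$ and $|\alpha(x)|$ differ by at most $2\varepsilon$ on $U_1$. So $\|\omega_\beta-\omega_\alpha\|_\infty\le2\varepsilon$, and the second coordinate is continuous.

The target of $\Phi$ is metrisable. It therefore suffices to show that a sequence $(\alpha_n)$ converges in $\mathrm{End}(G)$ whenever $(\Phi(\alpha_n))$ converges. This gives both closedness of the image and continuity of the inverse.

So suppose that $(\alpha_n)$ converges pointwise on $D$ and that $\omega_{\alpha_n}\to\omega$ in $c_0$. Given $\varepsilon>0$, choose $k$ with $\omega(k)<\varepsilon$ and put $V=U_{1/k}$. Then
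$$\alpha_n(V)\subseteq U_\varepsilon\qquad\text{for all large }n.\tag{1}$$

**Step 2: there is a pointwise limit.** By (F2), the metric $\rho(x,y)=\max\{|x^{-1}y|,|xy^{-1}|\}$ is complete. Given $x\in G$, choose $y\in D$ with $\rho(x,y)\le1/k$. By (1), $\rho(\alpha_n(x),\alpha_n(y))\le\varepsilon$ for large $n$. Since $(\alpha_n(y))$ converges and $\varepsilon$ is arbitrary, $(\alpha_n(x))$ is $\rho$-Cauchy. Call its limit $\alpha(x)$.

The map $\alpha$ is a homomorphism, and (1) gives $\alpha(V)\subseteq U_\varepsilon$. So $\alpha\in\mathrm{End}(G)$.

**Step 3: the convergence is uniform on bounded sets.** Let $B$ be bounded. By Lemma 2, $B\subseteq VFV$ with $F$ finite. For large $n$, (1) holds and $\alpha_n(f)\in\alpha(f)U_\varepsilon$ for all $f\in F$. Each $x\in B$ lies in $VfV$ for some $f\in F$, and then also $f\in VxV$. Hence
$$\alpha_n(x)\in U_\varepsilon\,\alpha_n(f)\,U_\varepsilon\subseteq U_\varepsilon\,\alpha(f)\,U_{2\varepsilon}\subseteq U_{2\varepsilon}\,\alpha(x)\,U_{3\varepsilon}.$$
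Thus $\alpha_n\to\alpha$ in $\mathrm{End}(G)$. ∎

*Proof of Theorem B.* By Lemma 2, $G$ is locally bounded. By Section 2, composition in $\mathrm{End}(G)$ is continuous and $\mathrm{Aut}(G)$ is a topological group. This group is homeomorphic to the closed subset
$$\{(\alpha,\beta):\alpha\beta=\beta\alpha=\mathrm{id}\}$$
of the Polish space $\mathrm{End}(G)^2$. Hence it is Polish. ∎

Steps 2 and 3 follow the classical Arzelà–Ascoli pattern. Equicontinuity also appears in [G, Lemma 3.13], where it is derived for Cauchy nets. Here it is supplied by a coordinate in a separable Banach space, which is why separability and metrisability need no further argument.

## 4. Supplements

Nothing in this section is used above.

### The lower topology is canonical

The proof also characterises the topology without reference to bounded sets. In the non-Archimedean case, the uniqueness statement below is due to Nies and Schlicht [NS].

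**Corollary 4.** *Let $G$ be Polish and locally Roelcke-precompact. The lower topology is the coarsest group topology on $\mathrm{Aut}(G)$ for which the action on $G$ is jointly continuous. It is the only Polish group topology with this property.*

*Proof.* The action is continuous for the lower topology by Lemma 1, since points have bounded neighbourhoods.

Suppose that $\alpha_i\to\alpha$ in some group topology for which the action is continuous. Then $\alpha_i\to\alpha$ pointwise. Given $\varepsilon>0$, continuity at $(\alpha,1)$ gives a symmetric identity neighbourhood $V$ with $\alpha(V)\subseteq U_\varepsilon$ and, eventually, $\alpha_i(V)\subseteq U_\varepsilon$. Step 3 uses only these facts and applies verbatim to nets. So $\alpha_i\to\alpha$ in $\mathrm{End}(G)$, and likewise $\alpha_i^{-1}\to\alpha^{-1}$.

Uniqueness follows because comparable Polish group topologies coincide [BK, 1.2.6]. ∎

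### Completeness without separability

Our proof bypasses the completeness theorems [G, 2.17, 3.11, 3.12]. They have independent interest, and a footnote to [G, Remark 2.5] leaves open whether (L) suffices for the general completeness result. It does suffice for the group $\mathrm{ULB}(X)$. The argument below is Gheysens's, condensed.

A topological group is *Raĭkov-complete* if every net with $g_j^{-1}g_i\to1$ and $g_ig_j^{-1}\to1$ converges. The *upper topology* on $\mathrm{Aut}(G)$ is defined like the lower one, using the two-sided uniformity of $G$. We assume that spaces are Hausdorff, as [G] does implicitly by using uniqueness of limits.

**Proposition 5.** *(a) If $X$ is complete and satisfies (L), then $\mathrm{ULB}(X)$ is Raĭkov-complete.*

*(b) If $G$ is locally bounded and Raĭkov-complete, then $\mathrm{Aut}(G)$ is Raĭkov-complete in both the lower and the upper topology.*

*Proof.* Let $X$ satisfy (L), and let $(g_i)$ be a net in $\mathrm{ULB}(X)$ as in the definition. Given a bounded $B$, choose $E$ with $E[B]$ bounded. For some $k$ and all $j\ge k$ we have $g_k^{-1}g_j(B)\subseteq E[B]$. So $g_j(B)$ lies in the bounded set $C=g_k(E[B])$. Since $g_ig_j^{-1}\to\mathrm{id}$ uniformly on $C$, the net $(g_i)$ is uniformly Cauchy on $B$. The same applies to $(g_i^{-1})$.

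Suppose that these two nets have pointwise limits $g$ and $h$. The convergence is then uniform on each bounded $B$. So $g$ is uniformly continuous on $B$, and $g(B)$ lies in $\overline C$, which is bounded by (L). Thus $g\in\mathrm{Mor}(X)$, and similarly $h\in\mathrm{Mor}(X)$. Theorem A gives $gh=hg=\mathrm{id}$, so $g_i\to g$ in $\mathrm{ULB}(X)$.

In case (a), the pointwise limits exist because $X$ is complete.

In case (b), take $X=G$ with the relevant uniformity and $g_i\in\mathrm{Aut}(G)$. Given an identity neighbourhood $U$, choose a bounded identity neighbourhood $W$ with $W^3\subseteq U$. For some $k$ and all $j\ge k$ we have $g_jg_k^{-1}(W)\subseteq W^3$. So $V=g_k^{-1}(W)$ satisfies $g_j(V)\subseteq U$. For fixed $x$, eventually $g_j^{-1}g_i(x)\in xV\cap Vx$, and hence
$$g_i(x)\in g_j(x)U\cap Ug_j(x).$$
Thus $(g_i(x))$ converges, and by symmetry so does $(g_i^{-1}(x))$. Pointwise limits of homomorphisms are homomorphisms, so $g\in\mathrm{Aut}(G)$. ∎

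## References

[A] R. Arens, *Topologies for homeomorphism groups*, Amer. J. Math. 68 (1946), 593–610.

[BC] J. Braconnier and J. Colmez, *Sur les groupes d'homéomorphismes d'un espace complètement régulier*, C. R. Acad. Sci. Paris 223 (1946), 230–232.

[BK] H. Becker and A. S. Kechris, *The Descriptive Set Theory of Polish Group Actions*, London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996.

[G] M. Gheysens, *Uniformly locally bounded spaces and the group of automorphisms of a topological group*, arXiv:2001.00548.

[NS] A. Nies and P. Schlicht, *Automorphism groups of non-Archimedean groups*, arXiv:2512.12589.

[R] C. Rosendal, *Coarse Geometry of Topological Groups*, Cambridge Tracts in Mathematics 223, Cambridge University Press.

[Z] J. Zielinski, *Locally Roelcke precompact Polish groups*, Groups Geom. Dyn. 15 (2021), 1175–1196; arXiv:1806.03752.
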